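\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prp}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\PB}{\{\cdot\,,\cdot\}}
\newcommand{\pb}[1]{\{#1\}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\bbR}{\mathbb R}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The deformed Bogoyavlenskij-Itoh systems]{A short proof of the integrability of the deformed Bogoyavlenskij-Itoh systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Liouville integrability of the deformed Bogoyavlenskij-Itoh systems, for all values of the parameters. The generating function of the first integrals is the matching polynomial of an odd cycle. Expanding it at one vertex turns its Casimir property into a difference of two squares, both of which vanish. We show that the resulting integrals are exactly those of Evripidou, Kassotakis and Vanhaecke.
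\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Bogoyavlenskij-Itoh systems \cite{Bog,Itoh1} are the Lotka-Volterra systems in which $n=2k+1$ species are placed on a circle, each one preying on the next $k$. Their interaction matrix $A=A^{(k)}$ is given, with indices modulo $n$, by
\begin{equation}\label{eq:A}
  A_{i,i}=0\;,\qquad A_{i,i+d}=1\;,\qquad A_{i,i-d}=-1\qquad(1\leq d\leq k)\;.
\end{equation}
Evripidou, Kassotakis and Vanhaecke consider in \cite{EKV} the deformations
\begin{equation}\label{eq:system}
  \dot x_i=\sum_{j=1}^nA_{i,j}x_ix_j+c_i\;,\qquad\text{where}\quad c_1+\dots+c_n=0\;,
\end{equation}
which have $H=x_1+\dots+x_n$ as Hamiltonian for a Poisson bracket of the form
\begin{equation}\label{eq:bracket}
  \pb{x_i,x_j}_b=A_{i,j}x_ix_j+b_{i,j}\;.
\end{equation}
Their main theorem \cite[Theorem 5.6]{EKV} says that $k+1$ explicit polynomials $K_0^b=H,K_1^b,\dots,K_k^b$ are independent and in involution, so that \eqref{eq:system} is Liouville integrable. As they point out, \eqref{eq:system} is linearly equivalent to the periodic dressing chain, whose integrability is due to Veselov and Shabat \cite{VS}; the chain without parameters goes back to Weiss \cite{Weiss}.

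In both \cite{VS} and \cite{EKV} involutivity comes from the Lenard-Magri scheme \cite{Magri}, so the main task is to show that the generating function of the integrals is a Casimir of a Poisson pencil. In \cite{EKV} this is done by means of three separate identities, which rest on a study of Itoh's index sets through inequalities, symmetries and bijections. The shortest earlier argument that we know is that of Fordy and Hone \cite[Section 4.3.1]{FH}, written for equal parameters. As in \cite{VS}, the generating function is there the trace of a product of $2\times2$ matrices. One derives recursions between the entries of the $n$ cyclic shifts of this product, expresses the derivatives of the trace by these entries, and telescopes an alternating sum over the period. On that route the trace must still be expanded to recognize the polynomials $K_\ell^b$.

The proof given here uses no auxiliary matrices and no induction. We write the generating function $Z^b$ as a sum over the matchings of a cycle and sort the matchings by what they do at a single vertex $i$. This gives
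\begin{equation*}
  \pb{x_i,Z^b}_b=(u^2-v^2)\,\frac{\partial Z^b}{\partial x_i}\;,
\end{equation*}
where $u$ and $v$ are constant multiples of the partial derivatives at the two neighbours of $i$. The right hand side is zero because no variable occurs squared in $Z^b$. Independence, which \cite{EKV} deduces from the corresponding theorem for the undeformed systems, is read off from one monomial of each integral.

Several ingredients are known. The polynomial $Z^b$ is the one of \cite{VS}, and its description by matchings is the cyclic form of Euler's rule for continuants (see \cite{CO}, and also \cite[Section 6]{EKV}). Expansion at a vertex is the usual recurrence for matching polynomials \cite{HL}. The Hamiltonian structure is checked as in \cite{EKV}, and the step from Casimirs to involutivity is the standard one. The contribution of this note is the proof of the Casimir property, together with the direct arguments for independence and for the comparison with Itoh's sets. None of the proofs relies on a result from the cited papers.

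Section \ref{sec:poisson} sets up the Poisson structure, Section \ref{sec:casimir} provides its Casimir, and Section \ref{sec:int} proves the theorem. In Section \ref{sec:itoh} we verify that the integrals coincide with those defined in \cite{EKV}.

\section{The deformed systems and their Poisson structure}\label{sec:poisson}

Let $k\geq1$, $n=2k+1$ and $\cI=\{1,\dots,n\}$, with indices read modulo $n$. We work on $\bbR^n$; the same proofs apply on $\mathbb C^n$. The matrix \eqref{eq:A} satisfies
\begin{equation}\label{eq:rule}
  \sum_{j\in\cI}A_{i,j}=0\;,\qquad A_{i,j}+A_{i,j+k}=\delta_{i,j}-\delta_{i,j+k}\;.
\end{equation}
For the second identity, note that adding $k$ to $j-i$ sends the residues $1,\dots,k$ to $-k,\dots,-1$ and the residues $1-k,\dots,-1$ to $1,\dots,k-1$, so that the two terms cancel. The remaining residues $0$ and $-k$ give $1$ and $-1$.

Let $\Gamma$ be the graph on $\cI$ with edges $e_j=\{j,j+k\}$, $j\in\cI$. As $k$ is prime to $n$, it is a single cycle, which visits the vertices in the order $k,2k,\dots,nk$. Throughout, $b$ is any skew-symmetric matrix with $b_{i,j}=0$ unless $\{i,j\}$ is an edge, that is, unless $|i-j|\in\{k,k+1\}$. It is determined by the $n$ free parameters
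\begin{equation*}
  \beta_j:=b_{j,j+k}\;,\qquad j\in\cI\;.
\end{equation*}
The bracket \eqref{eq:bracket} is then the one denoted by $\PB_b^{(k)}$ in \cite{EKV}.

\begin{prp}\label{prp:poisson}
The bracket $\PB_b$ is a Poisson bracket of rank $2k$. The equations $\dot x_i=\pb{x_i,H}_b$ are \eqref{eq:system} with $c_i=\beta_i-\beta_{i-k}$, and every system \eqref{eq:system} arises in this way.
\end{prp}

\begin{proof}
For distinct $i,j,m$,
\begin{equation*}
  \pb{x_i,\pb{x_j,x_m}_b}_b=(A_{i,j}A_{j,m}-A_{j,m}A_{m,i})x_ix_jx_m+A_{j,m}(b_{i,j}x_m+b_{i,m}x_j)\;.
\end{equation*}
In the cyclic sum over $i,j,m$ the cubic terms cancel, and the coefficient of $x_i$ is $-b_{j,m}(A_{i,j}+A_{i,m})$. If $\{j,m\}$ is an edge, the second factor is zero by \eqref{eq:rule}; otherwise the first one is. The same holds for $x_j$ and $x_m$, which gives the Jacobi identity.

By \eqref{eq:rule}, the image of $A$ contains the difference of the basis vectors at the two ends of any edge. Since $\Gamma$ is connected, $A$ has rank at least $2k$. So does the Poisson matrix $t^2A+b$ at the point $(t,\dots,t)$ for large $t$, and a skew-symmetric matrix of size $2k+1$ cannot have larger rank.

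Finally, $\sum_jb_{i,j}=\beta_i-\beta_{i-k}$. The equations $\beta_i-\beta_{i-k}=c_i$ can be solved one after the other around $\Gamma$, and they close up exactly when $\sum_ic_i=0$.
\end{proof}

\section{The matching polynomial and its Casimir property}\label{sec:casimir}

A \emph{matching} is a possibly empty set $M$ of pairwise disjoint edges of $\Gamma$. We write $U(M)$ for the set of vertices that it leaves uncovered. This set is non-empty because $n$ is odd. It determines $M$, since removing it cuts $\Gamma$ into paths, and a path can be covered by disjoint edges in at most one way. Put $x_U:=\prod_{j\in U}x_j$ for $U\subset\cI$, and define
\begin{equation}\label{eq:Z}
  Z^b:=\sum_{M}\Big(\prod_{e_j\in M}\beta_j\Big)\,x_{U(M)}\;,
\end{equation}
the sum being over all matchings. For $k=1$ this is $x_1x_2x_3+\beta_1x_3+\beta_2x_1+\beta_3x_2$.

\begin{prp}\label{prp:casimir}
For every $b$, we have $\pb{x_i,Z^b}_b=0$ for all $i\in\cI$.
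\end{prp}

\begin{proof}
Fix $i$, write $\partial_j=\partial/\partial x_j$, and set
\begin{equation*}
  E:=\sum_{j\in\cI}A_{i,j}x_j\partial_j\;,\qquad u:=\beta_i\,\partial_{i+k}\;,\qquad
  v:=\beta_{i-k}\,\partial_{i-k}\;,\qquad P:=\partial_iZ^b\;,
\end{equation*}
so that $\pb{x_i,\cdot\,}_b=x_iE+u-v$. A matching either leaves $i$ uncovered, or contains $e_i$, or contains $e_{i-k}$. The matchings containing a given edge are obtained by adding it to those which leave both its ends uncovered. The three classes therefore contribute $x_iP$, $uP$ and $vP$ to $Z^b$.

By \eqref{eq:rule}, the operator $E$ multiplies $x_{U(M)}$ by
\begin{equation}\label{eq:weight}
  \sum_{j\in U(M)}A_{i,j}=-\sum_{e_j\in M}(A_{i,j}+A_{i,j+k})=\sum_{e_j\in M}(\delta_{i,j+k}-\delta_{i,j})\;,
\end{equation}
which is $0$, $-1$ and $1$ on the three classes. Thus $Z^b=(x_i+u+v)P$ and $EZ^b=(v-u)P$. Since $x_i$, $u$ and $v$ commute,
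\begin{equation*}
  \pb{x_i,Z^b}_b=x_i(v-u)P+(u-v)(x_i+u+v)P=(u^2-v^2)P\;.
\end{equation*}
This is zero, because $P$ has degree at most one in each variable.
\end{proof}

\section{First integrals and integrability}\label{sec:int}

Let $b(\nu)$ be the matrix with parameters $\beta_j+\nu$, $j\in\cI$. A matching has at most $k$ edges, so we can define polynomials $K_0^b,\dots,K_k^b$ by
\begin{equation}\label{eq:K}
  Z^{b(\nu)}=\sum_{\ell=0}^k\nu^{k-\ell}K_\ell^b\;.
\end{equation}
Only matchings with at least $k-\ell$ edges contribute to $K_\ell^b$, and so
\begin{equation}\label{eq:top}
  K_\ell^b=\sum_{|M|=k-\ell}x_{U(M)}+(\text{squarefree terms of degree less than }2\ell+1)\;.
\end{equation}
For each vertex, exactly one matching leaves only that vertex uncovered. These are the matchings with $k$ edges, hence $K_0^b=H$.

In dimension $2k+1$ and rank $2k$, Liouville integrability asks for $k+1$ first integrals in involution whose differentials are independent on a dense open set.

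\begin{teo}\label{thm:main}
For every $k\geq1$ and every $b$, the polynomials $K_0^b=H,K_1^b,\dots,K_k^b$ are functionally independent and commute pairwise for $\PB_b$. Consequently every system \eqref{eq:system} is Liouville integrable, with these polynomials as first integrals.
\end{teo}

\begin{proof}
Let $\mu\neq\nu$. The bracket $\pb{Z^{b(\mu)},Z^{b(\nu)}}_{b(t)}$ is an affine function of $t$. By Proposition \ref{prp:casimir} it vanishes at $t=\mu$ and at $t=\nu$, hence also at $t=0$. Expanding in $\mu$ and $\nu$ gives $\pb{K_\ell^b,K_m^b}_b=0$ for all $\ell$ and $m$.

For independence, number the variables along $\Gamma$ by $y_j:=x_{jk}$, and order monomials lexicographically, with $y_1>\dots>y_n$. The largest squarefree monomial of degree at most $2\ell+1$ is $w_\ell:=y_1y_2\cdots y_{2\ell+1}$. It occurs in \eqref{eq:top} with coefficient $1$, because the other $2(k-\ell)$ vertices form a path. Consider the matrix
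\begin{equation*}
  J_{\ell,m}:=y_{2m+1}\frac{\partial K_\ell^b}{\partial y_{2m+1}}\;,\qquad 0\leq\ell,m\leq k\;.
\end{equation*}
No monomial of $J_{\ell,m}$ exceeds $w_\ell$, and the coefficient of $w_\ell$ is $1$ for $m\leq\ell$ and $0$ for $m>\ell$. The coefficient of $w_0w_1\cdots w_k$ in $\det J$ is therefore the determinant of a unitriangular matrix. So $\det J$ is a non-zero polynomial, and the differentials of the $K_\ell^b$ are independent wherever it does not vanish.

The last assertion now follows from Proposition \ref{prp:poisson}.
\end{proof}

\section{Relation with Itoh's sets and the Lax operators}\label{sec:itoh}

In \cite{EKV} the integrals are defined as follows. For $0\leq\ell\leq k$, let $\cS_\ell$ consist of the subsets $U\subset\cI$ for which the principal submatrix of $A$ on $U$ equals $A^{(\ell)}$, where $A^{(0)}=(0)$. List the complement of $U\in\cS_\ell$ as $r_1<\dots<r_p<s_1<\dots<s_p$, with $p=k-\ell$. Put $b'_U:=\prod_{j=1}^pb'_{r_j,s_j}$, where $b'_{r,s}=-b_{r,s}$ if $s-r=k+1$ and $b'_{r,s}=b_{r,s}$ otherwise. In the polynomial $\sum_\ell\sum_{U\in\cS_\ell}b'_Ux_U$ one replaces each $b_{j+k,j}$ by $b_{j+k,j}-\nu$, and the $\ell$-th integral is the coefficient of $\nu^{k-\ell}$. This replacement is $b\mapsto b(\nu)$, so the next proposition shows that these integrals are the ones in Theorem \ref{thm:main}.

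\begin{prp}\label{prp:itoh}
For every $b$, we have $Z^b=\sum_{\ell=0}^k\sum_{U\in\cS_\ell}b'_Ux_U$.
\end{prp}

\begin{proof}
For a non-empty $U\subset\cI$ and $j\in\cI$, put $a_j:=\sum_{m\in U}A_{j,m}$. Call $U$ \emph{balanced} if $a_j=0$ for all $j\in U$. Read cyclically from the diagonal, a row of any principal submatrix of $A$ consists of a zero, then entries $1$, then entries $-1$. The submatrix is thus some $A^{(\ell)}$ exactly when its rows sum to zero. In other words, the balanced sets are the elements of $\cS_0\cup\dots\cup\cS_k$.

By \eqref{eq:weight}, every $U(M)$ is balanced. Conversely, let $U$ be balanced, with indicator function $\chi$. From \eqref{eq:rule} and skew-symmetry,
\begin{equation*}
  a_j+a_{j+k}=\chi(j+k)-\chi(j)\;.
\end{equation*}
Follow one of the paths into which $U$ cuts $\Gamma$, in the direction $j\to j+k$. By this formula $a$ equals $-1$ at the first vertex, changes sign at each step, and equals $1$ at the last vertex. Each path therefore has an even number of vertices, so $U=U(M)$ for a unique matching $M$.

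To compare coefficients, write the edges of $M$ as $\{r_j,s_j\}$, with $1\leq r_j<s_j\leq n$ and $r_1<\dots<r_p$. Each $s_j-r_j$ is $k$ or $k+1$, whence
\begin{equation*}
  r_p\leq k+1\leq s_1\;,\qquad s_j\leq r_j+k+1\leq r_{j+1}+k\leq s_{j+1}\;.
\end{equation*}
So $r_1,\dots,r_p,s_1,\dots,s_p$ is the complement of $U$ in increasing order. An edge $\{r,s\}$ with $s-r=k$ is $e_r$, and $\beta_r=b_{r,s}$. One with $s-r=k+1$ is $e_s$, and $\beta_s=-b_{r,s}$. Hence $\prod_{e_j\in M}\beta_j=b'_U$.
\end{proof}

\begin{rem}
For $b=0$ we obtain $K_\ell^0=\sum_{U\in\cS_\ell}x_U$. Theorem \ref{thm:main} thus includes the independence of Itoh's integrals \cite{Itoh1} and their involutivity \cite{Itoh2}.
\end{rem}

\begin{rem}
No Lax operator was needed above, but both known ones lead to \eqref{eq:Z}. Multiplying out $\prod_{j}(1+\beta_j\partial_j\partial_{j+k})\,x_1\cdots x_n$, which is the form of the trace in \cite{VS}, gives \eqref{eq:Z} term by term. The Lax operator $L$ of \cite{EKV} has the entries $L_{i,i-k}=x_i$, $L_{i,i}=-\beta_i/\lambda$, $L_{i,i+1}=\lambda$, and zeros elsewhere. As in \cite{EKV}, shift the columns of $L-\mu\,\mathrm{Id}$ cyclically by $k$, an even permutation. The $x_i$ are then on the diagonal and the other entries lie on the edges of $\Gamma$. The permutations contributing to the determinant are the two rotations of $\Gamma$ by one step and the products of transpositions given by matchings, so
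\begin{equation*}
  \det(L-\mu\,\mathrm{Id})=\lambda^n-\lambda^{-n}\prod_{j\in\cI}(\beta_j+\lambda\mu)+Z^{b(\lambda\mu)}\;.
\end{equation*}
\end{rem}

\end{document}
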